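\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{tikz}
\newcommand{\NP}{N_{\rm P}}
\newcommand{\nT}{n_{\rm T}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{The Sokoban Random Walk Above One Dimension:\\
Certain Trapping Without Stretched-Exponential Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the trapping of a Sokoban random walker, which can push up to $\NP\ge1$ obstacles, on the lattice $\mathbb{Z}^d$ with $d\ge2$. Simulations have suggested that the probability $S(n)$ of remaining untrapped after $n$ steps decays either exponentially or as a stretched exponential with the Balagurov--Vaks--Donsker--Varadhan exponent. We prove that neither law holds at long times. At every obstacle density $0<\rho<1$ the walker is trapped with probability one, as conjectured by Bonomo and Reuveni, and the number of sites it visits has an exponential tail. Nevertheless $S(n)\ge\exp(-C\ln^3 n)$, so the stretch exponent is exactly zero. The bound comes from rare networks of corridors in which a few movable obstacles act as pumps and hold the walker away from an unvisited site. For the generalized Sokoban model in two dimensions, trapping is also certain, and the stretch exponent is at most $1/3$, below the reported value $1/2$.
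\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of a random walk in a disordered medium is often set by rare configurations of the medium. The best known example is a walk among absorbing traps. There, large trap-free regions make the survival probability decay as a stretched exponential, as shown by Balagurov and Vaks and by Donsker and Varadhan (BVDV) \cite{BV,DV}. A second standard model is de Gennes' \textit{ant in a labyrinth} \cite{deGennes}. Its obstacles block the walker without absorbing it, and escape to infinity is possible below a critical obstacle density.

In both models the medium is fixed. Bonomo and Reuveni introduced the \textit{Sokoban} walk, which can push an obstacle out of its way \cite{BR}. From simulations and a scaling argument they conjectured that, on the square lattice, this walker cages itself at every positive density. On the Bethe lattice, by contrast, a percolation transition survives and its threshold is known exactly \cite{BSR,Klinger}. The square-lattice conjecture has remained unproved \cite{Klinger}.

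The kinetics of caging has been examined in two lines of work. Singh, Barkai and Kessler \cite{Letter,SBK} solved the one-dimensional problem and obtained a stretched-exponential survival probability with exponent $1/3$. Their two-dimensional simulations gave the exponent $1/2$, for the Sokoban model and for a generalized version. They concluded that these models lie in the BVDV universality class. Shitrit, Lauber Bonomo and Reuveni \cite{SLR} simulated lower densities in two and three dimensions and observed exponential decay, which they traced to events in which the walker closes a door behind itself. They left open the problem of a theory for dimensions two and higher.

In this paper we treat these dimensions rigorously. We first turn the door-closing picture into a proof that trapping is certain. We then show that the survival probability of the Sokoban walk decays more slowly than \textit{every} stretched exponential. The reason is an effect that is absent in one dimension and in static media: an obstacle can be pushed around a loop many times, and it can then give the unbiased walker a drift.

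The paper is organized as follows. Section~\ref{sec:model} defines the models and lists the results. Section~\ref{sec:cage} proves that trapping is certain, and Sec.~\ref{sec:corridor} treats the generalized model. In Sec.~\ref{sec:pump} we build a pump from a single obstacle. In Sec.~\ref{sec:chain} we connect pumps in series and derive the main bound. Section~\ref{sec:conclusion} concludes, and the appendices supply the technical steps.

\section{Models, known results and summary}
\label{sec:model}

\textit{$\NP$-Sokoban model:} The walker starts at the origin of $\mathbb{Z}^d$. Every other site holds an obstacle independently with probability $\rho$, where $0<\rho<1$. At each step the walker picks one of the $2d$ directions uniformly and counts the consecutive obstacles directly in front of it. If there are at most $\NP$ of them, the walker and these obstacles advance by one site. Otherwise nothing moves. The original Sokoban model is $\NP=1$.

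\textit{G-Sokoban model:} Here $d=2$ \cite{SBK}. When the walker tries to step onto an obstacle, one of the other three neighbors of that obstacle is picked uniformly. If it is vacant, the obstacle moves there and the walker takes its place. For this model we set $\NP=1$ in all formulas.

Distances are measured in the $\ell^1$ norm. In both models a step reads and changes only sites within distance $\NP+1$ of the walker, and every legal move has probability at least $q=1/(6d)$. The letters $c$ and $C$ denote positive constants that depend only on $d$, $\NP$ and $\rho$, and that may change from line to line.

\subsection{Observables}

We use the definitions of Ref.~\cite{SBK}. Let $X_n$ be the position of the walker and $\Omega(n)$ the number of distinct sites visited up to time $n$. The trapping time $\nT$ is the first time at which $\Omega$ takes its final value, with $\nT=\infty$ if $\Omega(\infty)=\infty$. The trap size $A_{\rm T}$ is the number of distinct sites visited from time $\nT$ on. The survival probability is
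\begin{equation}
S(n)=\Prob(\nT>n),
\end{equation}
averaged over the disorder and the dynamics. Its stretch exponent is
\begin{equation}
\mu_d=\lim_{n\to\infty}\frac{\ln[-\ln S(n)]}{\ln n}.
\label{eq:mu}
\end{equation}

\subsection{Earlier results on the long-time decay}

For absorbing traps the BVDV exponent is $d/(d+2)$. For the $\NP$-Sokoban model in one dimension, Ref.~\cite{SBK} derives
\begin{equation}
-\ln S(n)\simeq\frac{3\pi^{2/3}}{2^{5/3}}\,|\ln(1-\rho)|^{2/3}\,n^{1/3},
\end{equation}
which has the BVDV exponent. Our results do not affect this formula. For $d\ge2$ the available evidence is numerical. It points to $\mu_2=1/2$ at high density \cite{Letter,SBK}, and to exponential decay at low density \cite{SLR}.

\subsection{Summary of results}

The following statements hold for every $0<\rho<1$.

\begin{itemize}
\item \textit{Certain trapping:} In the $\NP$-Sokoban model with any $d\ge2$ and $\NP\ge1$, and in the G-Sokoban model, for all $V\ge1$,
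\begin{align}
e^{-CV}&\le\Prob(A_{\rm T}\ge V)\nonumber\\
&\le\Prob[\Omega(\infty)\ge V]\le Ce^{-cV}.
\label{eq:range}
\end{align}
In particular $\nT<\infty$ with probability one. Moreover, for large $n$,
\begin{equation}
S(n)\le C(\ln n)^{-c}.
\label{eq:upper}
\end{equation}

\item \textit{No stretched-exponential relaxation:} In the $\NP$-Sokoban model with any $d\ge2$ and $\NP\ge1$, for large $n$,
\begin{equation}
\boxed{\;S(n)\ge\exp\left(-C\ln^3n\right).\;}
\label{eq:main}
\end{equation}
This is our main result. Together with Eq.~\eqref{eq:upper}, it shows that the limit in Eq.~\eqref{eq:mu} exists and that
\begin{equation}
\mu_d=0\qquad\text{for all }d\ge2.
\label{eq:zero}
\end{equation}

\item \textit{Generalized model:} In the G-Sokoban model, with $\Lambda=-\ln[\rho^4(1-\rho)]$,
\begin{equation}
\limsup_{n\to\infty}\frac{-\ln S(n)}{n^{1/3}}\le\frac34(\pi\Lambda)^{2/3}.
\label{eq:G}
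\end{equation}
The exponent $1/2$ is therefore excluded for this model too.
\end{itemize}

\section{Trapping at every density}
\label{sec:cage}

This section applies to both models, and we abbreviate $p=\NP$. The physical mechanism is the self-trapping, or door closing, described in Refs.~\cite{Letter,SLR}. What has to be shown is that the walker keeps getting chances to close a door, however it has rearranged the medium.

\subsection{A room that can be sealed from inside}
\label{sec:room}

In a coordinate plane, define the \textit{room} $Q=\{0,\dots,2p+1\}\times\{0,1,2\}$ and its \textit{door} $\{(-1,0),\dots,(-p-1,0)\}$. Consider the following pattern. Inside $Q$, only $(0,1),\dots,(p,1)$ are occupied. The door is vacant. Every other site of $\mathbb{Z}^d$ within distance $p+1$ of $Q$ is occupied. The whole pattern lies within distance $3p+4$ of $(0,0)$.

Suppose the walker approaches along the line of the door, with at most $p$ obstacles between itself and the door. It can then proceed as follows.
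\begin{enumerate}
\item It walks straight to $(p+1,0)$. Any obstacles ahead of it end up among $(p+2,0),\dots,(2p+1,0)$. It then walks up to $(p+1,2)$.
\item For $i=p,p-1,\dots,0$, it steps to $(i,2)$ and pushes the obstacle at $(i,1)$ down to $(i,0)$. It walks through $(i+1,1)$ to $(i+1,0)$ and pushes this obstacle left until it sits at $(-i-1,0)$. If $i>0$, it returns through $(i,0)$ and $(i,1)$ to $(i,2)$.
\end{enumerate}
At the end the walker is in $Q$, and all sites outside $Q$ within distance $p+1$ of it are occupied. In the $\NP$-Sokoban model, any move into the wall involves at least $p+1$ consecutive obstacles and fails. In the G-Sokoban model, an obstacle bordering the rectangle $Q$ has exactly one neighbor in $Q$, and its other three neighbors are occupied. In both cases the walker stays in $Q$ forever.

\subsection{Number of visited sites and trap size}

Set $B=4p+5$ and $K=dB$. Let $W(n)$ be the set of sites within distance $K$ of $\{X_0,\dots,X_n\}$. Call $n\ge1$ a \textit{growth time} if $W(n)\ne W(n-1)$. At a growth time the walker is on a new site.

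Let $n$ be a growth time, and pick $z\in W(n)\setminus W(n-1)$ by a fixed rule. Then $|X_n-z|=K$, while $|X_m-z|>K$ for $m<n$. No site within distance $K-p-1$ of $z$ has been read so far. Given the past, these sites are therefore still occupied independently with probability $\rho$. We call them fresh.

Some coordinate of $z-X_n$ has absolute value at least $B$. Hence there is a unit vector $\ev$ with $|X_n+i\ev-z|=K-i$ for $0\le i\le B$. Place the point $(0,0)$ of the room at $X_n+B\ev$, with its first axis along $\ev$. The pattern then lies within distance $K-B+3p+4=K-p-1$ of $z$, so it consists of fresh sites. The sites $X_n+i\ev$ with $p<i<B$ are also fresh.

We require the pattern to be present and these last sites to be vacant. At most $p$ obstacles then lie between the walker and the door, so the moves of Sec.~\ref{sec:room} are legal. We have prescribed a bounded number of fresh sites and a bounded number of moves. There are thus constants $\delta>0$ and $L_0$ with the following property: given the past up to any growth time, with probability at least $\delta$ the walker visits fewer than $L_0$ sites from then on.

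Let $\mathcal N$ be the total number of growth times. Applying this property at the $i$th one gives
\begin{equation}
\Prob(\mathcal N\ge i+L_0)\le(1-\delta)\Prob(\mathcal N\ge i).
\end{equation}
So $\mathcal N$ has an exponential tail. Since $\Omega(\infty)\le(2K+1)^d(\mathcal N+1)$, the last inequality in Eq.~\eqref{eq:range} follows. The middle one holds because $A_{\rm T}\le\Omega(\infty)$. For the first, note that with probability at least $e^{-CV}$ the walker starts in a straight corridor of $V$ sites whose walls have thickness $p+1$. In that case $A_{\rm T}=V$.

All moments of the trap size and of the maximal displacement are therefore finite. Also, the log-normal law fitted to $A_{\rm T}$ in Ref.~\cite{SBK} cannot extend to the far tail.

\subsection{Upper bound on the survival probability}

Fix the initial configuration, and suppose the walker has so far visited a set $U$ of at most $V$ sites. While it stays in $U$, the system has at most $H=V\,2^{(2p+3)^dV}\le e^{CV}$ possible states. If $U$ can still be left, it can be left within $H$ steps, and this has probability at least $q^H$. So for integer $t$, the probability that the wait for the next new site is finite and longer than $tH$ is at most $(1-q^H)^t$.

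If $\nT>n$ and $\Omega(\infty)\le V$, one of at most $V$ finite waits exceeds $n/V$. Therefore
\begin{equation}
S(n)\le Ce^{-cV}+V\exp\left(-q^H\left\lfloor\frac{n}{VH}\right\rfloor\right).
\end{equation}
Take $V$ to be the integer part of a small multiple of $\ln\ln n$, so that $H\le\sqrt{\ln n}$. The second term is then below $e^{-\sqrt n}$ for large $n$, and the first gives Eq.~\eqref{eq:upper}.

\section{Straight corridors and the G-Sokoban model}
\label{sec:corridor}

The BVDV exponent comes from round voids. For a walker that is reflected by obstacles, thin voids are more effective. This is known for static media, where linear clusters govern the slow relaxation \cite{BrayRodgers,KM}, and the same idea applies here.

In $d=2$, let the sites $0,\dots,L$ of an axis be vacant, and let the $4L+12$ other sites within distance $2$ of them be occupied. No obstacle can move. Before the walker first reaches $L$, its transition operator has the eigenfunction $\cos[\pi(2x+1)/(4L+2)]$, with eigenvalue $\cos^2[\pi/(4L+2)]$. This function is nonnegative and largest at the starting point $x=0$. So the probability of not reaching $L$ in $n$ steps is at least the $n$th power of the eigenvalue. Since $L$ is reached eventually,
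\begin{equation}
S(n)\ge\rho^{12}e^{-\Lambda L}\cos^{2n}\left(\frac{\pi}{4L+2}\right).
\end{equation}
Choosing $L=\lfloor(\pi^2n/8\Lambda)^{1/3}\rfloor$ gives Eq.~\eqref{eq:G}.

\section{A pump made from one obstacle}
\label{sec:pump}

From now on we consider the $\NP$-Sokoban model. A corridor of $V$ sites delays the walker only for a time of order $V^2$. To obtain longer delays we create a drift, in the manner of a ratchet \cite{Reimann}. An obstacle resting at a T-junction bars a walker that comes up the stem. If it is brought back to such junctions again and again, it drives a steady current.

One-way devices built from obstacles are familiar from complexity proofs for Sokoban and related puzzles \cite{Culberson,Push1}, and we borrow from them the use of immobile walls. Those devices rely on a player who avoids fatal moves. A random walker will soon push the obstacle to a place from which it cannot be recovered. We therefore add \textit{catchers}, which make such a loss exponentially unlikely.

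\subsection{Geometry of a cell}

The construction lies in one coordinate plane and depends on an integer $k\ge2$. The constants $c$ and $C$ will not depend on $k$. Coordinates are given in \textit{units} of $M=2\NP+6$ lattice spacings. A \textit{rail} is a straight segment of lattice sites.

A catcher is attached to a \textit{main rail}, which arrives from the left along the horizontal axis and ends at $(1,0)$. It has $k$ layers, and layer $j$ consists of five rails:
\begin{equation}
\begin{aligned}
v_j&=\{j\}\times[-j,j],\\
h_j^+&=[-2j,\,j+1]\times\{j\},\\
h_j^-&=[-2j+1,\,j+1]\times\{-j\},\\
l_j^+&=\{-2j\}\times[0,\,j+1],\\
l_j^-&=\{-2j+1\}\times[-j-1,\,0].
\end{aligned}
\label{eq:rails}
\end{equation}
The first main rail of the cell is $[-2k,5k+1]\times\{-2k\}$, and its catcher is Eq.~\eqref{eq:rails} shifted by $(5k,-2k)$. Rotating both by multiples of $90^\circ$ about the origin gives four main rails and four disjoint catchers; see Fig.~\ref{fig:cell}. The main rails enclose a \textit{square} whose side is $\ell=4kM$ lattice spacings. We mark two \textit{ports} on its bottom side, $b=(0,-2k)$ and $a=(k,-2k)$.

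\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.26]
\foreach \r in {0,90,180,270}{
 \begin{scope}[rotate=\r]
  \draw[very thick] (-4,-4)--(11,-4);
  \draw[->,very thick] (3.5,-4)--(-2,-4);
  \begin{scope}[shift={(10,-4)}]
   \fill[red] (0.5,0) circle (0.2);
   \foreach \j in {1,2}{
    \draw (\j,-\j)--(\j,\j);
    \draw (-2*\j,\j)--(\j+1,\j);
    \draw (1-2*\j,-\j)--(\j+1,-\j);
    \draw (-2*\j,0)--(-2*\j,\j+1);
    \draw (1-2*\j,0)--(1-2*\j,-\j-1);
    \fill[red] (\j+0.5,\j) circle (0.2);
    \fill[red] (\j+0.5,-\j) circle (0.2);
    \fill[red] (-2*\j,\j+0.5) circle (0.2);
    \fill[red] (1-2*\j,-\j-0.5) circle (0.2);}
  \end{scope}
 \end{scope}}
\draw[dashed] (0,-4)--(0,-16)--(-13,-16);
\draw[dashed] (2,-4)--(2,-16)--(13,-16);
\node[above] at (0,-4) {$b$};
\node[above] at (2,-4) {$a$};
\end{tikzpicture}
\caption{A cell with $k=2$. Thick lines are the main rails, thin lines are the catchers, and dots mark the alcoves. Arrows point to the inner ends of the main rails. The dashed links are added in Sec.~\ref{sec:chain}.}
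\label{fig:cell}
\end{figure}

Rails meet only at T-junctions, where an end of one rail is an interior site of another. Both ends of $v_j$ lie on the rails $h_j^\pm$. Every other rail has an \textit{inner} and an \textit{outer} end, located as follows:
\begin{center}
\begin{tabular}{ccc}
\hline
rail & inner end on & outer end on\\
\hline
main & next main rail & $v_1$\\
$h_j^\pm$ & $l_j^\pm$ & $v_{j+1}$\\
$l_j^\pm$ & main rail & $h_{j+1}^\pm$\\
\hline
\end{tabular}
\end{center}
In layer $k$ the outer ends are free. Each rail in this table also carries an \textit{alcove}. It consists of three consecutive sites alongside the rail, on one side, centered on the midpoint of the last unit before the outer end. We call that midpoint the alcove center.

The rails and alcoves form the \textit{floor} $F$ of the cell, and $|F|\le Ck^2$. We place a single obstacle on a rail and leave the rest of the floor vacant. All other sites of $\mathbb{Z}^d$ within distance $\NP+1$ of the floor are occupied. Appendix~\ref{app:geometry} shows that these walls never move. It also shows that the obstacle can be pushed only along its \textit{own rail}, the one that has its position as an interior site. When the obstacle reaches the end of a rail, it thus passes to the next rail and cannot be pushed straight back.

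\subsection{Stationary state of an isolated cell}

The obstacle can be lost only at the free ends. Call the sixteen alcove centers of layer $k$ the \textit{stops}. We define an \textit{auxiliary dynamics} by forbidding the outward push of an obstacle that sits on a stop. A state in which this push could be attempted is called \textit{dangerous}. In all other states the auxiliary and true rules agree.

The auxiliary dynamics is a finite Markov chain. Its states are pairs $(y,w)$, where the obstacle position $y$ is a rail site not beyond a stop and the walker position $w$ is in $F\setminus\{y\}$. Let $\nu(y,w)$ be any stationary distribution, and set $\nu(y,y)=0$. Define the \textit{flux} of an allowed push by
\begin{equation}
f(y\to y+\ev)=\nu(y,y-\ev),
\label{eq:flux}
\end{equation}
and set $f=0$ for all other pairs of sites. This is $2d$ times the stationary rate of the push. Hence the flux into any set of obstacle positions equals the flux out of it.

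A main rail together with its catcher receives the obstacle only from the previous main rail, and releases it only at its own inner end. The flux of the push onto the inner end is therefore the same for all four main rails. We call it $J$.

In Appendix~\ref{app:flux} we prove three estimates. There is a numerical constant $\theta<1$ such that
\begin{align}
\nu(\text{dangerous states})&\le C\theta^k,\label{eq:danger}\\
\sum_y\max_w\nu(y,w)&\le CkJ,\label{eq:mass}\\
\nu(z,u)&\ge(4\ell-1)J.\label{eq:battery}
\end{align}
In the last line $z$ is a corner of the square, and $u$ is its neighbor on the main rail that ends at $z$. Equation~\eqref{eq:mass} and the normalization of $\nu$ imply $J>0$.

Equation~\eqref{eq:danger} holds because every layer returns a fixed fraction of its flux to the main rail. Equation~\eqref{eq:battery} holds because a walker that has pushed the obstacle into a corner must go all the way around the square to move it again.

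\subsection{Density drop between the ports}

Let $\bar\nu(w)=\sum_y\nu(y,w)$ be the stationary distribution of the walker. Orient the square as in Fig.~\ref{fig:cell}. A step along an edge of the square, in either direction, is refused in only one situation: the walker is at $u$ and the obstacle is at the corner $z$. In every other case the target is vacant or the obstacle can be pushed along its own rail.

Up to the factor $1/(2d)$, the net current of the walker along an edge $w\to w'$ is therefore $\bar\nu(w)-\bar\nu(w')$. On the four edges $u\to z$ it is instead $\bar\nu(u)-\bar\nu(z)-\nu(z,u)$. No net current flows from the square toward a catcher, because a single edge is the only connection. By stationarity, the current has the same value, say $-I$, on all $4\ell$ edges of the square. Summing around the square and using Eq.~\eqref{eq:battery},
\begin{equation}
4\ell I=\sum_z\nu(z,u)\ge4(4\ell-1)J,
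\end{equation}
so $I\ge3J$.

Along the bottom side, $\bar\nu$ thus increases by $I$ on every edge except the last. The port $a$ lies $kM$ edges after the start of this side, and $b$ lies $kM$ edges after $a$. Hence $\bar\nu(a)>0$ and $\bar\nu(b)-\bar\nu(a)\ge3kMJ$. Equation~\eqref{eq:mass} gives $\bar\nu(b)\le CkJ$. We conclude that
\begin{equation}
\boxed{\;0<\gamma\equiv\frac{\bar\nu(a)}{\bar\nu(b)}\le1-c,\;}
\label{eq:gamma}
\end{equation}
with $c$ independent of $k$. The cell pumps the walker from $a$ toward $b$.

\section{Disorder-averaged survival probability}
\label{sec:chain}

\subsection{Pumps in series}

Take $k$ copies of the cell, each shifted by $(15k,0)$ from the previous one, with one obstacle in each. Denote the ports of cell $i$ by $a_i$ and $b_i$. For $i<k$, join $a_i$ to $b_{i+1}$ by a \textit{link}: a corridor that runs down to height $-8k$, across, and back up. The links avoid the catchers and each other. The total floor has at most $Ck^3$ sites, and we surround it by walls as before. Obstacles cannot enter the links (Appendix~\ref{app:geometry}).

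The auxiliary dynamics of this chain has an exact stationary measure of product form, much as in a queueing network \cite{Kelly}. Define the probability distributions
\begin{equation}
\nu_a(y)=\frac{\nu(y,a)}{\bar\nu(a)},\qquad
\nu_b(y)=\frac{\nu(y,b)}{\bar\nu(b)}.
\end{equation}
Let $y_1,\dots,y_k$ be the obstacle positions, each measured within its own cell. When the walker is at site $w$ of cell $i$, assign the weight
\begin{equation}
\Pi=\gamma^{i-1}\,\nu(y_i,w)\prod_{j<i}\nu_a(y_j)\prod_{j>i}\nu_b(y_j).
\label{eq:product}
\end{equation}
When it is in the link from $a_i$ to $b_{i+1}$, assign the same weight with $w=a$.

To check stationarity, split the moves into two groups. Moves inside cell $i$ change only $(y_i,w)$, and they balance because $\nu$ is stationary. For moves along link $i$, use $\gamma\bar\nu(b)=\bar\nu(a)$. The weight at $a_i$, at every site of the link, and at $b_{i+1}$ equals
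\begin{equation}
\gamma^{i-1}\bar\nu(a)\prod_{j\le i}\nu_a(y_j)\prod_{j>i}\nu_b(y_j).
\end{equation}
This vanishes if the obstacle of either adjoining cell sits on the port of that link. So these moves satisfy detailed balance, and $\Pi$ is stationary. Its total mass is at least $1$, the contribution of cell $1$.

\subsection{Lower bound on the survival probability}

Call a state \textit{bad} if it is dangerous or if the walker is at the last port $a_k$. By Eqs.~\eqref{eq:danger} and \eqref{eq:gamma},
\begin{equation}
\Pi(\text{bad})\le Ck\theta^k+\gamma^{k-1}\le Ce^{-ck}.
\end{equation}
Given $n$, take $k=\lceil C\ln n\rceil$, with $C$ so large that $(n+1)\Pi(\text{bad})\le1/2$.

Start the auxiliary dynamics from the normalized measure $\Pi$. By stationarity and a union bound, it avoids the bad states at all times $0,\dots,n$ with probability at least $1/2$. Hence there is a single initial state $\omega$, with $\Pi(\omega)>0$, from which the same is true. As long as the bad states are avoided, the auxiliary and true dynamics coincide. We now combine three events.

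\begin{enumerate}
\item The initial medium agrees with $\omega$, translated so that the walker is at the origin. This fixes at most $Ck^3$ sites, so it has probability at least $[\min(\rho,1-\rho)]^{Ck^3}$. The rest of the medium is never read.
\item The walk avoids the bad states up to time $n$. This has conditional probability at least $1/2$. The site $a_k$ is then still unvisited, and the state at time $n$ has positive weight.
\item The walker then goes to $a_k$. Appendix~\ref{app:path} gives a legal route of at most $Ck^3$ steps from any state of positive weight. So this has conditional probability at least $(2d)^{-Ck^3}$.
\end{enumerate}
On these events a new site is visited after time $n$, so $\nT>n$. Therefore
\begin{equation}
\boxed{\;S(n)\ge e^{-Ck^3}\ge\exp\left(-C\ln^3n\right),\;}
\end{equation}
which is Eq.~\eqref{eq:main}. With Eq.~\eqref{eq:upper} we have $1\le-\ln S(n)\le C\ln^3n$ for large $n$, and Eq.~\eqref{eq:zero} follows.

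\subsection{Other conventions for the trapping time}

Reference~\cite{SLR} counts only successful moves, and it defines the trapping time as the last entry into the final cage. Equation~\eqref{eq:main} survives both changes.

For the first, note that in every state of the auxiliary dynamics the walker has a vacant neighbor. Each attempt thus succeeds with probability at least $1/(2d)$, and $4dn$ attempts contain at least $n$ successes with probability tending to one. It suffices to run the argument with $4dn$ in place of $n$.

For the second, attach to $a_k$ a corridor that runs down to height $-8k$ and ends in the room of Sec.~\ref{sec:room}. It cannot be entered without visiting $a_k$. At most $Ck$ further prescribed moves then seal the walker in a room that it had not entered by time $n$.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have shown that a Sokoban walker on $\mathbb{Z}^d$, $d\ge2$, is trapped at every density and for every finite pushing strength $\NP\ge1$. The trapping is sharp in space, since the number of visited sites has an exponential tail. It is slow in time, since $S(n)$ decays more slowly than any stretched exponential. The agreement with the BVDV exponent found in Ref.~\cite{SBK} therefore does not extend beyond one dimension. On a line an obstacle moves in one direction only. In higher dimensions it can circulate, and a region of order $\ln^3n$ sites can delay the walker for a time $n$.

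These are asymptotic statements. The constant in Eq.~\eqref{eq:main} is very large, and the configurations we use are far too rare to appear in direct sampling. The fits of Refs.~\cite{Letter,SBK,SLR} may well describe the simulated time windows, but they cannot be the limiting laws.

Several questions remain. The bounds \eqref{eq:upper} and \eqref{eq:main} fix the stretch exponent but not the precise decay. In particular, we have not decided whether $S(n)$ has a power-law or slower tail, nor whether $\langle\nT\rangle$ is finite. For the G-Sokoban model the walls at a T-junction can be moved, so our pump does not apply, and we know only that the stretch exponent is at most $1/3$. It would also be useful to find the time at which the slow tail takes over, for example by rare-event sampling.

\appendix

\section{Geometric properties of the floor}
\label{app:geometry}

\textit{Walls.} The floor consists of alcoves and of segments of a grid of mesh $M$. On any lattice line, two distinct runs of floor sites are separated by at least $M/2-2=\NP+1$ sites. The smallest gap is the one between an alcove and a perpendicular segment. So a step toward a wall, or a push of the obstacle toward a wall, meets at least $\NP+1$ consecutive obstacles and fails. The same holds for directions out of the plane.

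\textit{Pushes.} The obstacle at $y$ can therefore be pushed in direction $\ev$ exactly when $y-\ev$ and $y+\ev$ are both floor sites. Comparing the coordinates in Eq.~\eqref{eq:rails} shows that the junctions are those listed in Sec.~\ref{sec:pump}. They are distinct points, away from the alcoves and ports. Each interior site of a rail thus has at most one \textit{side neighbor}, meaning a floor neighbor off that rail. Hence the obstacle moves only along its own rail, and it never enters an alcove or a link.

The interior of a catcher rail contains at most two junctions, so at most five of its sites have a side neighbor. On every rail with an alcove, all interior junctions lie on the inner side of the alcove.

\textit{Cycles.} In the coordinates of Eq.~\eqref{eq:rails}, let ring $j$ be the cycle through
\begin{gather*}
(-2j,0),\ (-2j,j),\ (j,j),\ (j,-j),\\
(-2j+1,-j),\ (-2j+1,0).
\end{gather*}
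The rings are disjoint. For $j<k$, rings $j$ and $j+1$ are joined by one unit of the main rail and by four \textit{spokes}, the last units of $h_j^\pm$ and $l_j^\pm$. For $j=k$ these four units are dead-end \textit{stubs}. The last two units of the main rail form a chord of ring $1$. We call the part of the main rail between the square and ring $k$ the \textit{neck}. Two facts follow.

(A1) Every edge by which a rail ends at a junction lies on a cycle of length at most $Ck$. Indeed, such an edge belongs to the square, a ring, the chord or a spoke, and two spokes close a cycle with arcs of the two rings they join.

(A2) Removing one site disconnects $F$ only if that site lies on a neck or a stub, end points included. Indeed, the rest of a catcher is obtained from cycles by joining them along at least two disjoint paths, and by adding paths with two distinct ends (the chord and the alcoves).

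\section{Motion between two pushes}
\label{app:green}

Fix the obstacle position $y$ in an isolated cell, and let $\ev$ point along its own rail. Call $y\pm\ev$ the \textit{pushing sites}. If $y$ is a stop, only the outer one counts. Multiplied by $2d$, the stationarity condition for the state $(y,w)$ reads
\begin{multline}
\sum_{w'}\left[\nu(y,w)-\nu(y,w')\right]\\
+\mathbf{1}_{\{w\text{ is a pushing site}\}}\,\nu(y,w)=f(w\to y).
\end{multline}
The sum runs over the neighbors of $w$ in $F\setminus\{y\}$. The source on the right appears because, after a push from $w$ to $y$, the walker stands at $w$.

This is Kirchhoff's equation \cite{DS} for a network with a unit resistor on each edge of $F\setminus\{y\}$ and a unit resistor from each pushing site to the ground. Every component of $F\setminus\{y\}$ contains a neighbor of $y$. Every neighbor of $y$ is connected to a pushing site, through an alcove or by (A1). The solution is therefore unique:
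\begin{equation}
\nu(y,w)=\sum_uf(u\to y)\,\G_y(u,w).
\label{eq:green}
\end{equation}
Here $\G_y(u,w)\ge0$ is the voltage at $w$ when a unit current is injected at $u$. We use Eq.~\eqref{eq:green} in three ways.

\textit{Size.} The voltage is largest at the source. There it equals the effective resistance to the ground, which is at most the length of any path to the ground. So for a push $u\to y$,
\begin{equation}
\G_y(u,w)\le
\begin{cases}
Ck,&y\text{ ends the rail of the push},\\
5,&\text{otherwise}.
\end{cases}
\label{eq:size}
\end{equation}
The first case follows from (A1). In the second, either $u$ is a pushing site, or $y$ is a stop and the alcove leads to the pushing site in four steps.

\textit{Reflection.} Suppose $y$ is not a stop. Let $R_y\le\infty$ be the effective resistance between $y-\ev$ and $y+\ev$ in $F\setminus\{y\}$. A unit current injected at one pushing site reaches the ground either directly, through resistance $1$, or by way of the other, through resistance $R_y+1$. The voltages at the two sites are thus $1-r_y$ and $r_y$, where
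\begin{equation}
r_y=\frac{1}{R_y+2}\le\frac12 .
\end{equation}
Put $w=y-\ev$ in Eq.~\eqref{eq:green} and drop the source at a side neighbor, if there is one. For either orientation of $\ev$, we obtain
\begin{multline}
f(y\to y+\ev)\ge(1-r_y)\,f(y-\ev\to y)\\
+r_y\,f(y+\ev\to y).
\label{eq:scatter}
\end{multline}
At an alcove center, $R_y\le4$ and hence $r_y\ge1/6$.

\textit{Transmission.} Consider a maximal run of $m-1$ consecutive interior sites of a rail that have no side neighbor. If $y$ belongs to it, any current from $y-\ev$ to $y+\ev$ must pass through $m-2$ edges in series. So $r_y\le1/m$, and the product of $1-r_y$ over any part of the run is at least $(1-1/m)^{m-1}\ge e^{-1}$.

Now take a stretch of consecutive interior sites of a rail, with no stop among them and at most five with a side neighbor. It meets at most six such runs. Iterating Eq.~\eqref{eq:scatter} without its last term gives
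\begin{equation}
f_{\rm leave}\ge\tau f_{\rm enter},\qquad\tau=2^{-5}e^{-6}.
\label{eq:transmit}
\end{equation}
Here $f_{\rm enter}$ is the flux of the push onto the first site of the stretch, and $f_{\rm leave}$ is the flux of the push off its last site in the same direction. The constant $\tau$ does not depend on the length of the stretch.

\section{Bounds on the fluxes}
\label{app:flux}

\subsection{Main rails}

Number the sites of a main rail $0,\dots,N$, starting from the inner end. Site $\ell$ is the corner at which the previous main rail ends. Write $f_x^+=f(x\to x+1)$ and $f_x^-=f(x+1\to x)$. Then $f_0^-=J$, and $\Phi_1=f_{N-1}^+$ is the flux into the catcher. Conservation of flux gives
\begin{align}
f_x^--f_x^+&=J&&\text{for }x<\ell,\label{eq:cons1}\\
0\le f_x^+-f_x^-&\le\Phi_1&&\text{for }x\ge\ell.\label{eq:cons2}
\end{align}
Indeed, for $x\ge\ell$ the difference $f_x^+-f_x^-$ equals the flux that the catcher returns to sites numbered at most $x$.

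Among the sites $1,\dots,\ell$, only the last has a side neighbor. So Eq.~\eqref{eq:transmit} gives $f_x^-\le J/\tau$ for $x\le\ell$. For $\ell\le x\le N-2$, apply Eq.~\eqref{eq:scatter} at site $x+1$ and use Eq.~\eqref{eq:cons2}:
\begin{equation}
f_x^-\ge(1-r_{x+1})f_{x+1}^-+r_{x+1}f_x^- .
\end{equation}
Thus $f_{x+1}^-\le f_x^-$, and $f_x^-\le J/\tau$ holds on the whole rail.

Let $x_0$ be the alcove center. All returns from the catcher occur before it, so $f_{x_0-1}^+\ge\Phi_1$. Reflection at $x_0$ gives $f_{x_0-1}^-\ge\Phi_1/6$. Hence
\begin{equation}
\Phi_1\le6J/\tau .
\end{equation}
By Eqs.~\eqref{eq:cons1} and \eqref{eq:cons2}, every push along a main rail has flux at most $7J/\tau$.

\subsection{Catchers}

For a catcher rail, let $f_{\rm in}$ and $f_{\rm out}$ be the fluxes of the pushes onto its inner and outer ends. For $v_j$, label the two ends arbitrarily. The total flux received from other rails is $\Phi=f_{\rm in}+f_{\rm out}$. By Eq.~\eqref{eq:transmit}, every inward push has flux at most $f_{\rm in}/\tau$. The net flux across an edge is at most $\Phi$ in absolute value. So every push along the rail has flux at most $(1+1/\tau)\Phi$.

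For the rails $h_j^\pm$ and $l_j^\pm$ we claim that
\begin{equation}
f_{\rm in}\ge\kappa\Phi,\qquad\kappa=\tau/7 .
\label{eq:return}
\end{equation}
If $j=k$, then $f_{\rm out}=0$ and the claim is clear. If $j<k$, all incoming flux arrives on the inner side of the alcove, so the outward push onto the alcove center has flux at least $f_{\rm out}$. Reflection followed by transmission gives $f_{\rm in}\ge\tau f_{\rm out}/6$, which implies Eq.~\eqref{eq:return}.

Let $\Phi_j$ be the total flux that enters layer $j$. Inside the layer the obstacle can pass only from $v_j$ to $h_j^\pm$ and from $h_j^\pm$ to $l_j^\pm$. Each rail of the layer therefore receives at most $\Phi_j$. Applying Eq.~\eqref{eq:return} twice shows that at least $\kappa^2\Phi_j$ returns to the main rail. The rest enters layer $j+1$, so
\begin{equation}
\Phi_{j+1}\le\theta\,\Phi_j,\qquad\theta=1-\kappa^2 .
\end{equation}
Hence every push along a rail of layer $j$ has flux at most $C\theta^jJ$.

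\subsection{Proof of Eqs.~(\ref{eq:danger})--(\ref{eq:battery})}

There are sixteen dangerous states, each with the obstacle on a stop. By Eqs.~\eqref{eq:green} and \eqref{eq:size}, each has probability at most $C\theta^kJ$. Since $J\le1$, Eq.~\eqref{eq:danger} follows.

Each rail carries at most $Ck$ different pushes, and at most two of them end the rail. Summing Eq.~\eqref{eq:green} over $y$ and using Eq.~\eqref{eq:size} gives
\begin{equation}
\sum_y\max_w\nu(y,w)\le CkJ\Big(1+\sum_{j=1}^k\theta^j\Big).
\end{equation}
The geometric sum is bounded, which proves Eq.~\eqref{eq:mass}.

Finally, let the obstacle be at a corner $z$. The pushing site on the neck is then cut off from $u$. A current injected at $u$ must run through the remaining $4\ell-2$ edges of the square and one grounding resistor, so $\G_z(u,u)=4\ell-1$. Since $f(u\to z)=J$, Eq.~\eqref{eq:green} gives Eq.~\eqref{eq:battery}.

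\section{A route to the last port}
\label{app:path}

We first show that, from any state $(y,w)$ of a cell, the walker can reach the port $a$ in at most $Ck^2$ legal steps.

Suppose $w$ is connected to the square in $F\setminus\{y\}$. The square stays connected when one site is removed. So the walker can walk to $a$ if $y\ne a$. If $y=a$, it walks to a neighbor of $a$ on the square and pushes the obstacle off the port.

Suppose instead that $y$ separates $w$ from the square. By (A2), $y$ lies on a neck or a stub, and its inner neighbor on its own rail is connected to the square. A side neighbor of $y$ is always connected to one of the two rail neighbors, so $w$ is connected to the outer one. The walker goes there and pushes the obstacle inward until it has left the neck or stub. By (A2), the first case now applies.

Now take a state of the chain with $\Pi>0$. Since $\nu_b(b)=0$, Eq.~\eqref{eq:product} shows that the port $b_j$ is vacant in every cell $j$ to the right of the walker. The walker can therefore reach the port $a$ of its current cell, follow the link into the next cell, and repeat. If it starts in a link, it begins by entering the cell to its right. It arrives at $a_k$ after at most $Ck^3$ steps.

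\begin{thebibliography}{99}
\bibitem{BV} B.~Ya. Balagurov and V.~G. Vaks, Sov. Phys. JETP \textbf{38}, 968 (1974).
\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, Commun. Pure Appl. Math. \textbf{32}, 721 (1979).
\bibitem{deGennes} P.~G. de Gennes, La Recherche \textbf{7}, 919 (1976).
\bibitem{BR} O.~L. Bonomo and S.~Reuveni, Phys. Rev. Res. \textbf{5}, L042015 (2023).
\bibitem{BSR} O.~L. Bonomo, I.~Shitrit, and S.~Reuveni, J. Phys. A \textbf{57}, 33LT01 (2024).
\bibitem{Klinger} J.~Klinger, Pushy random walk on the Bethe lattice: a Galton--Watson perspective, arXiv:2611.27386.
\bibitem{Letter} P.~Singh, D.~A. Kessler, and E.~Barkai, Phys. Rev. Res. \textbf{8}, L012023 (2026).
\bibitem{SBK} P.~Singh, E.~Barkai, and D.~A. Kessler, The Sokoban random walk: a trapping perspective, arXiv:2602.14180.
\bibitem{SLR} I.~Shitrit, O.~Lauber Bonomo, and S.~Reuveni, Pushing-induced arrest across lattices and dimensions, arXiv:2603.04048.
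\bibitem{BrayRodgers} A.~J. Bray and G.~J. Rodgers, Phys. Rev. B \textbf{38}, 11461 (1988).
\bibitem{KM} W.~Kirsch and P.~M\"uller, Math. Z. \textbf{252}, 899 (2006).
\bibitem{Reimann} P.~Reimann, Phys. Rep. \textbf{361}, 57 (2002).
\bibitem{Culberson} J.~C. Culberson, Sokoban is PSPACE-complete, Technical Report TR 97-02, University of Alberta (1997).
\bibitem{Push1} MIT Hardness Group (J.~Brunner \textit{et al.}), arXiv:2508.19759; Z.~DeStefano and B.~Liang, arXiv:2508.17602.
\bibitem{Kelly} F.~P. Kelly, \textit{Reversibility and Stochastic Networks} (Wiley, 1979).
\bibitem{DS} P.~G. Doyle and J.~L. Snell, \textit{Random Walks and Electric Networks} (Mathematical Association of America, 1984).
\end{thebibliography}

\end{document}
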